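\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}

\title{The Capacity of Codes with Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the largest rate at which binary codes with all-symbol locality $r$ can be used reliably over any binary-input memoryless symmetric channel. This rate is $C_1-C_{r+1}/(r+1)$, where $C_j$ is the information that $j$ uses of the channel carry about the parity of $j$ uniform bits. The codes may be nonlinear, and their recovery sets may overlap in any way. For the binary symmetric channel this proves a conjecture of Mazumdar; the capacity was previously known only for the erasure channel. We measure the redundancy that the local constraints force on the receiver's observation, and show that a generic subcode loses nothing more. The same approach, with a lemma and a graph construction of Prakash, Lalitha and Kumar, gives the exact erasure-channel capacity of linear codes that recover locally from two erasures in sequence, which is attained using graphs of large girth. It also shows that requiring $t$ disjoint recovery sets multiplies the loss in capacity by $t+o(1)$ as $r$ grows.
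\end{abstract}

\section{Introduction}\label{sec:intro}

Codes with locality~\cite{GHSY} allow a storage system to rebuild a lost symbol from a few others. Most of their theory measures reliability by minimum distance. The present paper is concerned with random noise, and asks how much Shannon capacity must be given up in exchange for locality.

Let $\mathcal C$ be a code of length $n$, not necessarily linear. A set $R\subseteq[n]\setminus\{i\}$ is a \emph{recovery set} for coordinate $i$ if, on $\mathcal C$, the symbol $c_i$ is a function of the symbols $c_j$, $j\in R$. The code has \emph{locality} $r$ if every coordinate has a recovery set of size at most $r$. The \emph{capacity} of a class of codes on a channel is the supremum of the limiting rates of sequences of codes in the class whose length tends to infinity and whose average block error probability tends to zero. We write $\mathrm{Cap}(r)$ for the capacity of binary codes with locality $r$.

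Mazumdar, Chandar and Wornell~\cite{MCW} showed that locality $\Theta(\log(1/\epsilon))$ is necessary and sufficient to come within $\epsilon$ of the capacity of the binary erasure channel (BEC). Mazumdar~\cite{Maz} proved that $\mathrm{Cap}(r)=1-p-(1-p)^{r+1}/(r+1)$ on the BEC with erasure probability $p$. For the binary symmetric channel (BSC) with crossover probability $p$, he obtained
\begin{equation}\label{eq:maz}
\frac{(1-h(p))^{r+1}}{r+1}\ \le\ 1-h(p)-\mathrm{Cap}(r)\ \le\ \frac{1}{r+1}\left(1-h\Big(\frac{1-(1-2p)^{r+1}}{2}\Big)\right),
\end{equation}
where $h$ is the binary entropy function. The two sides decay with different exponents in $r$, and he conjectured that the right side is the true value~\cite[Table~1]{Maz}. For other symmetric channels he obtained bounds by comparison with the BEC and the BSC of the same capacity. We prove the conjecture, and determine $\mathrm{Cap}(r)$ for every binary-input memoryless symmetric (BMS) channel.

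\subsection{Recovery from Several Erasures}

Two notions of local recovery from more than one erasure will be considered. In the \emph{locally $2$-reconstructible} codes of Prakash, Lalitha and Kumar~\cite{PLK}, two erased symbols are recovered one after the other. These codes have rate at most $r/(r+2)$, and \cite{PLK} bounds their minimum distance and gives optimal codes based on Tur\'an graphs. The rate bound is extended to any number of erasures in~\cite{BKK}.

A code has \emph{$(r,t)$-availability} if every coordinate has $t$ pairwise disjoint recovery sets of size at most $r$. Bounds on the rate and distance of such codes appear in~\cite{WZ,TBF}, and codes of rate $r/(r+t)$ are constructed in~\cite{WZL}. We are not aware of an earlier determination of capacity for either class.

\subsection{Other Related Work}

Gallager's bound on the entropy of a syndrome~\cite{Gal63}, developed further in~\cite{SU,WS}, limits the rate of linear codes with sparse parity checks. For linear codes it gives the conjectured value in \eqref{eq:maz} with little extra work. It depends on the fact that a parity check of the received word is independent of the codeword sent, and so does not apply to general recovery functions. We handle these by inverting the noise operator, a device familiar from randomized response~\cite{War} and noisy population recovery~\cite{LZ}.

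Our bound for two erasures is an inequality of Bethe type. The closest results are those of Ruozzi~\cite{Ruo}, who uses graph covers and correlation inequalities to bound partition functions of linear matroids. We cut the edges of the Tanner graph one at a time instead, in the spirit of~\cite{SV}. Majority-logic decoding of codes with locality under random noise is analyzed in~\cite{LSW}.

Section~\ref{sec:bg} contains the background that we need, and Section~\ref{sec:results} states the results and outlines the method. Section~\ref{sec:sim} relates arbitrary recovery functions to parity checks. The capacity for a single erasure is derived in Section~\ref{sec:single}, and that for two erasures in Section~\ref{sec:two}. Section~\ref{sec:avail} treats availability. The longer proofs are deferred to the appendices.

\section{Symmetric Channels and Surviving Redundancy}\label{sec:bg}

We write binary symbols as $\pm1$, so that a parity is a product. Every BMS channel is equivalent to one of the following form~\cite[Ch.~4]{RU}. On input $X$ the output is $Y=(\Theta,S)$, where the \emph{reliability} $\Theta\in[0,1]$ is independent of $X$, and $S\in\{\pm1\}$ satisfies $\E[S\mid X,\Theta]=\Theta X$. The BSC has $\Theta=|1-2p|$. The BEC has $\Theta=0$ with probability $p$ and $\Theta=1$ otherwise. For independent copies $\Theta_1,\Theta_2,\ldots$ of $\Theta$, define
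\begin{equation}\label{eq:Cj}
C_j=1-\E\,h\Big(\frac{1-\Theta_1\cdots\Theta_j}{2}\Big).
\end{equation}
Then $C_1$ is the capacity of the channel. If a random word $\mathbf X$ of length $n$ is sent, we have
\begin{equation}\label{eq:mi}
I(\mathbf X;\mathbf Y)=H(\mathbf S\mid\boldsymbol\Theta)-n(1-C_1).
\end{equation}

\begin{defn}
Let $\mathcal A$ be a binary linear code of length $n$ with dual $\mathcal B$, and let $\mathbf X$ be uniform on $\mathcal A$. The \emph{surviving redundancy} of $\mathcal B$ is $L(\mathcal B)=nC_1-I(\mathbf X;\mathbf Y)$.
\end{defn}

The following lemma is standard; see also~\cite{Maz} for its use in constructing codes with locality.

\begin{lem}\label{lem:complete}
Every rate below $C_1-L(\mathcal B)/n$ is achieved by linear subcodes of direct sums of copies of $\mathcal A$. Moreover, if $\sigma_1,\ldots,\sigma_n$ are independent uniform signs, independent of $\boldsymbol\Theta$, then
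\begin{equation}\label{eq:L}
L(\mathcal B)=\E[F\log_2F],\qquad F=\sum_{\mathbf w\in\mathcal B}\ \prod_{i\in\supp(\mathbf w)}\Theta_i\sigma_i .
\end{equation}
\end{lem}
\begin{proof}
See Appendix~\ref{app:complete}.
\end{proof}

Let $\mathcal B(T)$ be the subcode of $\mathcal B$ supported in a set $T$. On the BEC with erased set $E$, formula \eqref{eq:L} reads
\[
L(\mathcal B)=\E\dim\mathcal B([n]\setminus E).
\]
The $j$th generalized Hamming weight~\cite{Wei} of $\mathcal B$ is the least size of a set $T$ with $\dim\mathcal B(T)\ge j$. Thus the weights studied in~\cite{PLK} describe the largest value of $\dim\mathcal B(T)$ for each size of $T$, while $L(\mathcal B)$ is its mean.

\section{Approach and Results}\label{sec:results}

Our main result is the following.

\begin{thm}\label{thm:main}
For every BMS channel and every $r\ge1$,
\[
\mathrm{Cap}(r)=C_1-\frac{C_{r+1}}{r+1},
\]
and this capacity is achieved by linear codes. In particular, the right-hand inequality in \eqref{eq:maz} is an equality.
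\end{thm}

\begin{defn}[\cite{PLK}]
A linear code is \emph{locally $2$-reconstructible with locality $r$} if any two erased symbols can be recovered, in some order, by two parity checks of weight at most $r+1$. The second check may involve the symbol recovered by the first.
\end{defn}

For $0<p<1$ and $r\ge1$, let $y\in(0,1)$ solve $y=(1-p)(1-p+py)^{r-1}$. The right side minus the left is convex, positive at $0$ and negative at $1$, so there is exactly one solution in $[0,1]$. Set
\begin{equation}\label{eq:Lambda}
x=1-p+py,\qquad \Lambda=\frac{2xy-rpy^2}{r+2}.
\end{equation}

\begin{thm}\label{thm:two}
Over every finite field $\F_q$, the capacity of linear locally $2$-reconstructible codes with locality $r$, on the $q$-ary erasure channel with erasure probability $p$, is $1-p-\Lambda$ symbols per channel use.
\end{thm}

\begin{thm}\label{thm:avail}
Fix $t\ge1$ and a BMS channel with $0<C_1<1$. As $r\to\infty$, the capacity of binary codes with $(r,t)$-availability is
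\[
C_1-(t+o(1))\,\frac{C_{r+1}}{r+1}.
\]
The same estimate holds for the subclass of linear codes.
\end{thm}

The method of~\cite{PLK} keeps only the local constraints of a code, bounds the redundancy that they force into a set of coordinates, and then shows that a generic code obeying the constraints meets the bound. Our argument has a similar outline, with a noisy observation in place of a set of coordinates.

\medskip
\noindent\textit{a) Step 1}: We extract a family of local constraints. For Theorem~\ref{thm:main} it is a set of $n/(r+1)$ or more symbols that can be recovered in sequence. For Theorem~\ref{thm:two} it is a basis of the subcode $\mathcal B_0$ of the dual spanned by the local checks.

\medskip
\noindent\textit{b) Step 2}: We bound the rate in terms of the redundancy of these constraints that survives the channel. The chain rule for entropy plays a role similar to that of the count of gap numbers in~\cite{PLK}.

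\medskip
\noindent\textit{c) Step 3}: We show that this redundancy is least for one particular structure. For a single erasure, no recovery function is hidden by noise better than a parity. For two erasures, no arrangement of checks is better than a tree-like one.

\subsection{Matching Constructions}

In each case we choose the local checks first, without reference to the rate. They are disjoint parity checks for Theorem~\ref{thm:main}, the graph construction of~\cite{PLK} applied to graphs of large girth for Theorem~\ref{thm:two}, and the checks of~\cite{WZL} for Theorem~\ref{thm:avail}. We then pass to a random subcode. This plays the role of the $k$-core construction of~\cite{GHSY,PLK}, and for random noise it needs no large field.

\subsection{Scope}

Theorem~\ref{thm:main} holds for all binary codes. Theorem~\ref{thm:two} is limited to linear codes and erasures, and Theorem~\ref{thm:avail} is asymptotic in $r$. The capacity of binary codes whose local codes have distance three or more, also studied in~\cite{Maz}, is not determined here.

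\section{Recovery Functions and Connection with Parity Checks}\label{sec:sim}

Given noisy copies of $r$ bits, one obtains a noisy copy of their parity by multiplying the received signs. The next lemma shows that a copy of exactly the same quality can be produced for every Boolean function, whatever the input.

\begin{lem}\label{lem:sim}
Let $f:\{\pm1\}^r\to\{\pm1\}$ and $\theta_1,\ldots,\theta_r\in[0,1]$. There is a function $\tilde f:\{\pm1\}^r\to[-1,1]$ with the following property. For every $\mathbf c\in\{\pm1\}^r$, if $S_1,\ldots,S_r$ are independent signs with $\E S_j=\theta_jc_j$, then
\[
\E\tilde f(S_1,\ldots,S_r)=\theta_1\cdots\theta_r\,f(\mathbf c).
\]
\end{lem}
\begin{proof}
Define
\[
\tilde f(\mathbf s)=\sum_{\mathbf z\in\{\pm1\}^r}f(\mathbf z)\prod_{j=1}^r\frac{\theta_j+s_jz_j}{2}.
\]
For each $j$, the sum of $|\theta_j+s_jz_j|/2$ over $z_j=\pm1$ is $(1+\theta_j)/2+(1-\theta_j)/2=1$. Hence $|\tilde f|\le1$. The mean of $(\theta_j+S_jz_j)/2$ is $\theta_j$ if $z_j=c_j$, and is $0$ otherwise. By independence, only the term $\mathbf z=\mathbf c$ contributes to the expectation.
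\end{proof}

We use the lemma as follows. Let $R$ be a recovery set for coordinate $i$, and extend its recovery function arbitrarily to all inputs. If $|R|<r$, pad $R$ with fresh dummy coordinates equal to $+1$. The receiver generates the channel outputs of the dummies itself, and we include their reliabilities in $\boldsymbol\Theta$; this does not affect \eqref{eq:mi}. Given the outputs on $R$, the receiver draws a sign $Z$ with mean $\tilde f$, using fresh randomness. Then
\begin{equation}\label{eq:Z}
\E[Z\mid\mathbf X,\boldsymbol\Theta]=\Phi X_i,\qquad \Phi=\prod_{j\in R}\Theta_j .
\end{equation}
Given $\mathbf X$ and $\boldsymbol\Theta$, the signs drawn for disjoint recovery sets of $i$ are independent of one another and of $S_i$.

\begin{defn}
A set $M$ of coordinates is \emph{sequentially recoverable with locality $r$} if it can be ordered so that each of its elements has a recovery set of size at most $r$ containing no later element of $M$.
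\end{defn}

\begin{thm}\label{thm:seq}
Suppose that a binary code of length $n$ has a set $M$ that is sequentially recoverable with locality $r$. Then every random codeword $\mathbf X$, whatever its distribution, satisfies
\[
I(\mathbf X;\mathbf Y)\le nC_1-|M|\,C_{r+1}.
\]
\end{thm}
\begin{proof}
Number the coordinates so that those outside $M$ come first and those in $M$ follow in their order of recovery. For $i\in M$, the sign $Z$ of \eqref{eq:Z} is generated from $\mathbf S_{<i}$, $\boldsymbol\Theta$ and fresh randomness. Also $\E[S_iZ\mid\boldsymbol\Theta]=\Theta_i\Phi$, which is a product of $r+1$ independent reliabilities. Therefore
\[
H(S_i\mid\mathbf S_{<i},\boldsymbol\Theta)=H(S_iZ\mid\mathbf S_{<i},Z,\boldsymbol\Theta)\le H(S_iZ\mid\boldsymbol\Theta)=1-C_{r+1}.
\]
For $i\notin M$ the conditional entropy is at most $1$. The chain rule gives $H(\mathbf S\mid\boldsymbol\Theta)\le n-|M|C_{r+1}$, and the theorem follows from \eqref{eq:mi}.
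\end{proof}

\section{Capacity for the Single-Erasure Case}\label{sec:single}

\begin{thm}\label{thm:finite}
A binary code $\mathcal C$ of length $n$ with locality $r$ and average block error probability $\epsilon$ satisfies
\[
(1-\epsilon)\log_2|\mathcal C|\le n\Big(C_1-\frac{C_{r+1}}{r+1}\Big)+1 .
\]
\end{thm}
\begin{proof}
Start with all coordinates unmarked. While an unmarked coordinate remains, append one to a list $M$, and mark it together with a recovery set for it of size at most $r$. Each step marks at most $r+1$ coordinates, so $|M|\ge n/(r+1)$. A coordinate appended later is unmarked at that time, and hence lies in none of the earlier recovery sets. Thus $M$ is sequentially recoverable. Apply Theorem~\ref{thm:seq} to a uniform codeword, and use Fano's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:finite}. For the lower bound, let $\mathcal A$ be the single parity-check code of length $r+1$. Then $F=1+\prod_{i=1}^{r+1}\Theta_i\sigma_i$ in \eqref{eq:L}, so $L(\mathcal B)=C_{r+1}$. Every subcode of a direct sum of copies of $\mathcal A$ has locality $r$, and Lemma~\ref{lem:complete} completes the proof.
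\end{proof}

\begin{example}
Take the BSC with $p=0.11$, whose capacity is close to $1/2$, and $r=4$. The bounds \eqref{eq:maz} place the loss in capacity between about $0.0063$ and $0.0122$. Theorem~\ref{thm:main} shows that the second value is exact.
\end{example}

\section{Capacity of Locally $2$-Reconstructible Codes}\label{sec:two}

Throughout this section, $E\subseteq[n]$ contains each coordinate independently with probability $p$. For a $b\times n$ matrix $H$ over $\F_q$, put
\[
K(E)=\{\mathbf z\in\F_q^b:\ (\mathbf zH)_i=0\text{ for all }i\in E\}.
\]
If the rows of $H$ are independent checks of a code $\mathcal C$, then
\begin{equation}\label{eq:dual}
\dim\mathcal C|_{[n]\setminus E}\le n-|E|-\dim K(E),
\end{equation}
with equality when they span $\mathcal C^\perp$.

\subsection{The Upper Bound}

We begin with the observation behind the rate bound of~\cite{PLK}.

\begin{lem}[\cite{PLK}]\label{lem:plk}
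Let $\mathcal C$ be locally $2$-reconstructible with locality $r$, and let $\mathcal B_0$ be the span of its checks of weight at most $r+1$. Let $H$ be a $b\times n$ matrix whose rows are such checks and form a basis of $\mathcal B_0$. Then $H$ has no zero column, and at most $b$ columns of weight one.
\end{lem}
\begin{proof}
A zero column lies in no local check. If two columns of weight one had their nonzero entries in the same row, every word of $\mathcal B_0$ would involve both or neither. Neither symbol could then be recovered first.
\end{proof}

The next lemma replaces one equation of a random linear system by two independent random conditions, at a cost that we are free to prescribe.

\begin{lem}\label{lem:split}
Consider finitely many linear forms on a finite-dimensional vector space. Impose the vanishing of each form independently, each with its own probability, and let $K$ be the space of solutions. Let $\varphi,\psi$ be two more forms, and let $0<\beta<1$. Then there are $u,v\in[\beta,1]$ with $uv=\beta$ such that
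\[
\E\dim\big(K\cap\ker(\varphi-\psi)\big)\ \ge\ \E\dim K'-\beta .
\]
Here $K'$ is obtained from $K$ by independently imposing $\varphi=0$ with probability $1-u$ and $\psi=0$ with probability $1-v$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:split}.
\end{proof}

\begin{thm}\label{thm:K}
Let $H$ be a $b\times n$ matrix with rows of weight at most $r+1$, no zero column, and at most $b$ columns of weight one. Then $\E\dim K(E)\ge\Lambda n$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:K}.
\end{proof}

Now let $\mathcal C$ be a locally $2$-reconstructible $[n,k]$ code with block error probability $\epsilon$. Whenever $\dim\mathcal C|_{[n]\setminus E}<k$, decoding fails with probability at least $1/2$. The mean of this dimension is therefore at least $(1-2\epsilon)k$. By \eqref{eq:dual}, Lemma~\ref{lem:plk} and Theorem~\ref{thm:K},
\begin{equation}\label{eq:twoconv}
(1-2\epsilon)k\le(1-p-\Lambda)n .
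\end{equation}

\subsection{Construction Using Graphs of Large Girth}

Take an $r$-regular simple graph on $b$ vertices. As in~\cite{PLK}, place a code symbol on each vertex and on each edge, so that $n=b(r+2)/2$. For each vertex, require that its symbol and the symbols of its $r$ edges sum to zero. Let $H$ be the matrix of these checks. Its rows are independent, and its columns have distinct nonempty supports. Given any two columns, some row therefore involves exactly one of them, and every subcode of $\ker H$ is locally $2$-reconstructible. Regular graphs of every degree and arbitrarily large girth exist~\cite{ES}.

\begin{thm}\label{thm:girth}
Along any sequence of $r$-regular graphs whose order and girth tend to infinity, every rate below $1-p-\Lambda$ is achieved by linear subcodes of $\ker H$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:girth}.
\end{proof}

Together with \eqref{eq:twoconv}, this proves Theorem~\ref{thm:two}. As $p\to0$ we have $\Lambda\to2/(r+2)$, and recover the rate bound of~\cite{PLK}.

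\begin{example}
Let $q=2$, $r=2$ and $p=1/2$. Then $y=1/3$, $x=2/3$ and $\Lambda=1/12$, so the capacity is $80/192$. Counting only the rows of $H$ that avoid the erasures would give the weaker upper bound $84/192$. The triangle, which is one of the Tur\'an graphs of~\cite{PLK}, gives a $[6,3]$ code whose dual is the cut space of $K_4$. A uniformly random spanning subgraph of $K_4$ has $98/64$ components on average, so the surviving redundancy is $34/64$. Subcodes of direct sums of this code therefore reach only $79/192$.
\end{example}

\section{Capacity for the Case of Disjoint Recovery Sets}\label{sec:avail}

Write $m_j=\E\Theta^j$. The assumption $0<C_1<1$ is equivalent to $0<m_2<1$. Pinsker's inequality, applied in \eqref{eq:Cj}, gives
\begin{equation}\label{eq:pinsker}
C_{r+1}\ge\frac{m_2^{r+1}}{2\ln2}.
\end{equation}

\begin{thm}\label{thm:availconv}
Every random codeword $\mathbf X$ of a binary code of length $n$ with $(r,t)$-availability satisfies
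\[
\frac1nI(\mathbf X;\mathbf Y)\le C_1-\frac{t\,C_{r+1}}{r+1}+2^tm_2^{2r}.
\]
\end{thm}
\begin{proof}
See Appendix~\ref{app:availconv}.
\end{proof}

For the construction we use the code of~\cite{WZL}. Its coordinates are the $t$-subsets of $[r+t]$. Each $(t-1)$-subset defines a check on the $r+1$ coordinates that contain it. Every coordinate lies in $t$ checks, and two checks share at most one coordinate, so the code has $(r,t)$-availability. Let $\nu=\binom{r+t}{t-1}$ be the number of checks, and let $\mathcal B$ be their span.

\begin{lem}\label{lem:wzl}
For fixed $t$ and a fixed channel with $0<C_1<1$, we have $L(\mathcal B)\le(1+o(1))\,\nu\,C_{r+1}$ as $r\to\infty$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:wzl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avail}]
By \eqref{eq:pinsker}, the last term in Theorem~\ref{thm:availconv} is $o(C_{r+1}/r)$, and Fano's inequality gives the upper bound. Since $\nu/\binom{r+t}{t}=t/(r+1)$, the lower bound follows from Lemmas~\ref{lem:complete} and~\ref{lem:wzl}.
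\end{proof}

\appendices

\section{Proof of Lemma~\ref{lem:complete}}\label{app:complete}

Given $\boldsymbol\Theta$, the probability of receiving $\mathbf s$ is the average over $\mathbf c\in\mathcal A$ of $\prod_i(1+\Theta_ic_is_i)/2$. When the product is expanded, only the monomials indexed by words of $\mathcal B$ survive the averaging. The probability is therefore $2^{-n}F$, with $F$ evaluated at $\boldsymbol\sigma=\mathbf s$. Hence $H(\mathbf S\mid\boldsymbol\Theta)=n-\E[F\log_2F]$, and \eqref{eq:mi} gives \eqref{eq:L}.

Regard $n$ uses of the channel, with inputs restricted to $\mathcal A$, as one use of a larger memoryless channel. Under the uniform input its mutual information is $nC_1-L(\mathcal B)$. Encode messages by a uniformly random affine map into a direct sum of copies of $\mathcal A$. The codewords are uniform and pairwise independent, which is all that the random coding theorem requires~\cite[Sec.~6.2]{Gal68}. By the symmetry of the channel, removing the affine shift does not change the error probability.

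\section{Proof of Lemma~\ref{lem:split}}\label{app:split}

Let $I$ be the image of $K$ under $(\varphi,\psi)$, a subspace of $\F_q^2$. Write $P_0$, $P_\varphi$, $P_\psi$ and $P_2$ for the probabilities that $I$ equals $\{0\}$, $\F_q\times\{0\}$, $\{0\}\times\F_q$ and $\F_q^2$, respectively. Write $P_1$ for the probability that $I$ is a line other than the two axes. With $D=\E\dim(K\cap\ker\varphi\cap\ker\psi)$, we have
\begin{align*}
\E\dim\big(K\cap\ker(\varphi-\psi)\big)&\ge D+P_2,\\
\E\dim K'&=D+P_\varphi u+P_\psi v+P_1uv+P_2(u+v).
\end{align*}
The five probabilities sum to one. It is therefore enough to find $u,v\in[0,1]$ with $uv=\beta$ and
\[
\Delta:=P_2(1-u)(1-v)+P_0uv-P_\varphi u(1-v)-P_\psi v(1-u)\ \ge\ 0 .
\]

We use the four functions theorem~\cite{AD} in the following form. For a product measure on the subsets of a finite set, and any two families $\mathcal U,\mathcal V$ of subsets,
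\[
\Pr(\mathcal U)\Pr(\mathcal V)\le\Pr(\mathcal U\vee\mathcal V)\Pr(\mathcal U\wedge\mathcal V),
\]
where $\mathcal U\vee\mathcal V$ and $\mathcal U\wedge\mathcal V$ consist of the unions and the intersections of a member of $\mathcal U$ with a member of $\mathcal V$. Suppose that one set of imposed forms gives $I=\F_q\times\{0\}$ and another gives $I=\{0\}\times\F_q$. Imposing more forms can only shrink $I$. So their union gives $I=\{0\}$, and their intersection gives $I=\F_q^2$. It follows that
\begin{equation}\label{eq:four}
P_\varphi P_\psi\le P_0P_2 .
\end{equation}

If $P_0=0$, then $P_\varphi=0$ or $P_\psi=0$. Taking $(u,v)=(1,\beta)$ in the first case and $(u,v)=(\beta,1)$ in the second gives $\Delta=0$. If $P_0>0$, we use the identity
\[
P_0\Delta=\big(P_0u-P_\psi(1-u)\big)\big(P_0v-P_\varphi(1-v)\big)+(P_0P_2-P_\varphi P_\psi)(1-u)(1-v).
\]
The last term is nonnegative by \eqref{eq:four}. The two factors of the first term are increasing, and vanish at $u_0=P_\psi/(P_0+P_\psi)$ and $v_0=P_\varphi/(P_0+P_\varphi)$. Their product is thus nonnegative along the polygonal path from $(0,0)$ through $(u_0,v_0)$ to $(1,1)$. By continuity, this path contains a point with $uv=\beta$.

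\section{Proof of Theorem~\ref{thm:K}}\label{app:K}

Put $\beta=xy=(1-p)x^r$. Below, $(a,i)$ ranges over the positions of the nonzero entries of $H$, and $d_i$ is the weight of column $i$.

\medskip
\noindent\textit{a) Separating the rows from the columns}: Introduce an unknown $z_a$ for each row and an unknown $z_{ai}$ for each nonzero entry. Impose every equation $z_a=z_{ai}$ with probability one, and impose $\sum_aH_{ai}z_{ai}=0$ when $i\in E$. The solution space is isomorphic to $K(E)$.

Apply Lemma~\ref{lem:split} to the equations $z_a=z_{ai}$, one at a time. Each is replaced by the condition $z_a=0$, imposed with probability $1-u_{ai}$, and the condition $z_{ai}=0$, imposed with probability $1-v_{ai}$, where $u_{ai}v_{ai}=\beta$. The final system is a direct sum of one system for each row and one for each column. The unknown $z_a$ remains free with probability $\prod_iu_{ai}$. The equation of column $i$ lowers the dimension exactly when $i\in E$ and some $z_{ai}$ has not been set to zero. Hence
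\[
\E\dim K(E)\ge\sum_a\prod_iu_{ai}+\sum_i\Big[\sum_a(v_{ai}-\beta)-p\Big(1-\prod_a(1-v_{ai})\Big)\Big].
\]
Apply the inequality $U\ge\beta+\beta\ln(U/\beta)$ to $U=\prod_iu_{ai}$, and note that $\ln u_{ai}=-\ln(v_{ai}/\beta)$. We obtain
\begin{equation}\label{eq:bethe}
\E\dim K(E)\ge b(\beta-\beta\ln\beta)-\sum_iJ_i ,
\end{equation}
where $J_i$ is the value, at the $d_i$ numbers $v_{ai}$, of
\[
J(v_1,\ldots,v_d)=p\Big(1-\prod_{j=1}^d(1-v_j)\Big)-\sum_{j=1}^d\Big(v_j-\beta-\beta\ln\frac{v_j}{\beta}\Big).
\]

\medskip
\noindent\textit{b) The contribution of one column}: Set
\[
\alpha_1=-\beta\ln(1-p),\qquad \alpha_2=py^2-2\beta\ln x .
\]
For $d=1$, the function $J(v)=\beta-(1-p)v+\beta\ln(v/\beta)$ is largest over $v>0$ at $v=\beta/(1-p)$. So $J(v)\le\alpha_1$.

For $d=2$, put $v=\sqrt{v_1v_2}$. Since $v_1+v_2\ge2v$,
\[
J(v_1,v_2)\le J(v,v)=2\beta-2(1-p)v-pv^2+2\beta\ln(v/\beta).
\]
The right side is concave in $v$. Its derivative vanishes at $v=y$, because $1-p+py=\beta/y$. Hence $J(v_1,v_2)\le J(y,y)=\alpha_2$.

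For $d\ge2$, consider independent events $A_1,\ldots,A_d$ of probabilities $v_1,\ldots,v_d$, with indices taken cyclically. If one of them occurs, then at least two of the $d$ events $A_j\cup A_{j+1}$ occur. Taking expectations,
\[
J(v_1,\ldots,v_d)\le\frac12\sum_{j=1}^dJ(v_j,v_{j+1})\le\frac d2\,\alpha_2 .
\]

\medskip
\noindent\textit{c) Counting the entries of $H$}: Clearly $\alpha_2\ge0$, and $\alpha_2=J(y,y)\le2J(y)\le2\alpha_1$. Also $\Lambda\ge0$. Indeed, the convex function defining $y$ has nonpositive slope at $y$, which says that $(r-1)py\le x$. Adding $py\le x$ gives $rpy\le2x$. The numbers
\[
\mu=\frac{\alpha_2+\Lambda}{2},\qquad \lambda=\alpha_1+\Lambda-\mu
\]
are therefore nonnegative. By part b), $J_i+\Lambda\le\mu+\lambda$ when $d_i=1$, and $J_i+\Lambda\le\mu d_i$ when $d_i\ge2$. The matrix has at most $(r+1)b$ nonzero entries, no zero column, and at most $b$ columns of weight one. Consequently
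\[
\sum_iJ_i+\Lambda n\le b\big((r+1)\mu+\lambda\big)=b\Big(\alpha_1+\frac r2\alpha_2+\frac{r+2}{2}\Lambda\Big)=b(\beta-\beta\ln\beta).
\]
The last equality uses $\beta=(1-p)x^r$ and \eqref{eq:Lambda}. Substituting into \eqref{eq:bethe} proves the theorem.

\section{Proof of Theorem~\ref{thm:girth}}\label{app:girth}

Consider the spanning subgraph formed by the erased edges. Call a component \emph{free} if none of its vertex symbols is erased. A vector in $K(E)$ is determined on each component by its value at one vertex, and vanishes on the components that are not free. Thus $\dim K(E)$ is at most the number of free components.

Fix $\ell$, and suppose that the girth exceeds $2\ell+2$. At most $b/\ell$ components have more than $\ell$ vertices. The others are trees, so the number of free ones among them is their total number of vertices minus their total number of edges. Let $\pi_\ell$ be the probability that a given vertex lies in a free component with at most $\ell$ vertices. Let $\pi'_\ell$ be the probability that a given edge is erased and lies in such a component. By the girth assumption, both are the same as on the $r$-regular tree, and
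\[
\E\dim K(E)\le b\Big(\frac1\ell+\pi_\ell-\frac r2\pi'_\ell\Big).
\]

On the tree, delete one edge at a vertex, and let $y'$ be the probability that this vertex then lies in a finite free component. Conditioning on its symbol and its other $r-1$ edges gives $y'=(1-p)(1-p+py')^{r-1}$, so $y'=y$. As $\ell\to\infty$, it follows that $\pi_\ell\to(1-p)x^r=xy$ and $\pi'_\ell\to py^2$. Since $n=b(r+2)/2$, we conclude that $\E\dim K(E)\le(\Lambda+o(1))n$.

Let $\rho(E)$ be the dimension of the restriction of $\ker H$ to the unerased coordinates. By the case of equality in \eqref{eq:dual}, its mean is at least $(1-p-\Lambda-o(1))n$. Changing the status of one coordinate changes $\rho(E)$ by at most one, so its variance is at most $n$ by the Efron--Stein inequality.

Fix a rate $R<1-p-\Lambda$, and choose $k=\lceil Rn\rceil$ words of $\ker H$ uniformly and independently. Given $E$, their restrictions are linearly dependent with probability at most $q^{k-\rho(E)}$. By Chebyshev's inequality, the overall probability of dependence tends to zero. Some choice of the $k$ words therefore spans an $[n,k]$ subcode whose block error probability tends to zero.

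\section{Proof of Theorem~\ref{thm:availconv}}\label{app:availconv}

Fix an ordering of the coordinates. Suppose that $J\ge1$ of the $t$ recovery sets of coordinate $i$ lie entirely before $i$. Draw signs $Z_1,\ldots,Z_J$ for these sets as in \eqref{eq:Z}, with reliabilities $\Phi_1,\ldots,\Phi_J$. Put $U_l=S_iZ_l$ and $\mathbf V=(Z_1Z_2,\ldots,Z_1Z_J)$. The pair $(U_1,\mathbf V)$ and the vector $(U_1,\ldots,U_J)$ determine each other. So
\begin{align*}
H(S_i\mid\mathbf S_{<i},\boldsymbol\Theta)&\le H(U_1\mid\mathbf V,\boldsymbol\Theta)\\
&=H(U_1,\ldots,U_J\mid\boldsymbol\Theta)-H(\mathbf V\mid\boldsymbol\Theta)\\
&\le J(1-C_{r+1})-H(\mathbf V\mid\boldsymbol\Theta).
\end{align*}

Given $\boldsymbol\Theta$, the Fourier coefficients of the law of $\mathbf V$ are the products $\prod_{l\in A}\Phi_l$ over the sets $A\subseteq[J]$ of even size. Shannon entropy is at least collision entropy. By Parseval's identity,
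\[
H(\mathbf V\mid\boldsymbol\Theta)\ge J-1-\E\log_2\Big(\sum_{|A|\text{ even}}\ \prod_{l\in A}\Phi_l^2\Big)\ge J-1-2^tm_2^{2r}.
\]
The second inequality uses $\log_2(1+z)\le2z$, the independence of the $\Phi_l$, and $\E\Phi_l^2=m_2^r$. Thus
\[
H(S_i\mid\mathbf S_{<i},\boldsymbol\Theta)\le1-JC_{r+1}+2^tm_2^{2r},
\]
and this holds trivially for $J=0$.

Following~\cite{TBF}, take the ordering to be uniformly random. Each recovery set precedes its coordinate with probability at least $1/(r+1)$, so $\E J\ge t/(r+1)$. Sum over $i$, average over the ordering, and use \eqref{eq:mi}.

\section{Proof of Lemma~\ref{lem:wzl}}\label{app:wzl}

Put $N=r+t$ and $B(z)=\sum_{\mathbf w\in\mathcal B\setminus\{0\}}z^{\wt(\mathbf w)}$. We first show that, for each fixed $z\in(0,1)$,
\begin{equation}\label{eq:enum}
B(z)\le(1+o(1))\,\nu z^{r+1}.
\end{equation}

We use the averaging argument of~\cite{MW}, and regard the words of $\mathcal B$ as $\F_2$-valued functions on $t$-sets. Each check, and hence each $\mathbf w\in\mathcal B$, sums to zero over the $t$-subsets of any $(t+1)$-set. For $v\in[N]$, add up the checks of the sets $T\setminus\{v\}$ over all $T\in\supp(\mathbf w)$ that contain $v$. The sum agrees with $\mathbf w$ on the $t$-sets containing $v$, and then on all others by the zero-sum property. Averaging over $v$ shows that $\mathbf w$ is a sum of at most $t\wt(\mathbf w)/N$ checks.

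Let $j$ be the least number of checks whose sum is $\mathbf w$. We have just seen that $\wt(\mathbf w)\ge jN/t$. Two checks share at most one coordinate, so also $\wt(\mathbf w)\ge j(r+2-j)$. Hence
\[
B(z)\le\nu z^{r+1}+\sum_{j=2}^{2t}\nu^jz^{j(r+2-j)}+\sum_{j>2t}\big(\nu z^{N/t}\big)^j .
\]
As $\nu$ is a polynomial in $r$, both sums are at most $z^{2r}$ times a polynomial in $r$ for large $r$. This proves \eqref{eq:enum}.

Suppose first that $\Theta\in\{0,1\}$ almost surely, so that the channel is a BEC and $C_{r+1}=m_2^{r+1}$. The dimension of the subcode of $\mathcal B$ supported on the unerased coordinates is at most its number of nonzero words. So $L(\mathcal B)\le B(m_2)$, and the lemma follows from \eqref{eq:enum}.

Otherwise $0<m_3<m_2$. Write $F=1+G$ in \eqref{eq:L}. Then $G\ge-1$ and $\E G=0$. Orthogonality gives $\E G^2=B(m_2)$, and Minkowski's inequality gives $\E|G|^3\le B(m_3^{1/3})^3$. For $u\ge-1$ we have
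\[
(1+u)\ln(1+u)-u\le\tfrac12u^2+\tfrac12|u|^3 .
\]
For $u\ge0$ this holds because the second derivative of the left side is at most $1$. For $u<0$ it follows from the expansion of the left side as $\sum_{k\ge2}|u|^k/(k(k-1))$. By \eqref{eq:enum},
\[
L(\mathcal B)\le\frac{B(m_2)+B(m_3^{1/3})^3}{2\ln2}\le(1+o(1))\,\frac{\nu m_2^{r+1}+\nu^3m_3^{r+1}}{2\ln2}.
\]
The term in $m_3$ is negligible, and \eqref{eq:pinsker} completes the proof.

\end{document}
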